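\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cs}{\mathsf{c}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title{Resolvent bounds and logarithmic wave decay for unbounded scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove versions of Burq's exponential resolvent bound, of the Cardoso--Vodev exterior estimate, and of logarithmic local energy decay for scatterers that extend to infinity. The coefficients are long range and Lipschitz outside a cone of half-angle $\alpha<\pi/2$. Inside the cone, no decay or structure is required of the potential, the wave speed or the obstacle. Local wave energy decays logarithmically in time average, and local spectral measures have modulus of continuity $\exp(-c|\log\eps|^\gamma)$, where $\gamma=(\pi-2\alpha)/(2\pi-2\alpha)$. Examples show that $\gamma$ is optimal, that the time average is necessary, and that a convex region can hold an arbitrary scatterer exactly when it contains no line.
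\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $n\ge2$, and consider on $L^2(\R^n)$ the operator
\[
P=-h^2\Delta+V(x),\qquad 0<h\le1 .
\]
Write $r=|x|$ and $\jx=(1+r^2)^{1/2}$, and let $\theta\in[0,\pi]$ be the angle between $x$ and $e_1$. Fix $0<\alpha<\pi/2$ and $R_0\ge1$, and put
\[
\Gamma=\{x_1\le-r\cos\alpha\},\qquad G(\vartheta,M)=\{r>M,\ \theta<\vartheta\},\qquad G=G(\pi-\alpha,R_0).
\]
Thus $G$ is what remains of $\R^n$ once a ball and the convex cone $\Gamma$ are removed. A closed convex set that contains no line has a pointed recession cone. After a rotation, it is therefore disjoint from $G$ for suitable $\alpha$ and $R_0$.

Let $m:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\int_1^\infty m(r)r^{-1}dr<\infty$. We suppose that $V\in L^2_{\rm loc}(\R^n;\R)$ is locally Lipschitz in $G$, and that
\begin{equation}\label{V}
V(x)\to0\ \text{ as }x\to\infty\text{ in }G,\qquad |\nabla V|\le r^{-1}m(r)\ \text{ in }G .
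\end{equation}
In $\Gamma$ the potential may be periodic, disordered or unbounded. We let $P$ be any self-adjoint extension from $C_0^\infty(\R^n)$. The aperture enters through the exponent
\[
\gamma=\frac{\pi-2\alpha}{2\pi-2\alpha}\in(0,\tfrac12).
\]

\begin{theorem}\label{t:res}
Let $E>0$ and assume \eqref{V}.

{\rm(i)} Let $s>1/2$ and $\pi/2<\vartheta<\pi-\alpha$. There are $c,C>0$, independent of the values of $V$ outside $G$, such that for all $h\in(0,1]$, $\eps>0$ and $M\ge C$,
\begin{equation}\label{ext}
\|\jx^{-s}\one_{G(\vartheta,M)}(P-E\pm i\eps)^{-1}\one_{G(\vartheta,M)}\jx^{-s}\|\le C\big(h^{-1}+\eps^{-1}e^{-cM/h}\big).
\end{equation}

{\rm(ii)} Suppose also that $V$ is locally Lipschitz on $\R^n$, and let $K$ be compact. There is $C>0$ such that for all $h\in(0,1]$, $\eps>0$ and $t\ge1$,
\begin{equation}\label{int}
\|\one_K(P-E\pm i\eps)^{-1}\|\le e^{Ct^{1/\gamma}/h}+\eps^{-1}e^{-t/h}.
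\end{equation}
\end{theorem}

Taking $t^{1/\gamma}=h|\log\eps|/(C+1)$ in \eqref{int} gives, for $0<\eps\le e^{-(C+1)/h}$,
\begin{equation}\label{proj}
\|\one_K\one_{[E-\eps,E+\eps]}(P)\|\le2\eps\|\one_K(P-E\pm i\eps)^{-1}\|\le4\exp\big(-ch^{\gamma-1}|\log\eps|^{\gamma}\big).
\end{equation}
In particular $P$ has no positive eigenvalues. Moreover, as for a compact scatterer, a state of energy width $e^{-(C+1)/h}$ is exponentially small on $K$.

We turn to waves. Let $\Omega\supset G$ be a connected open set with smooth boundary. The obstacle $\R^n\setminus\Omega$ may be empty or unbounded, and no uniformity of $\partial\Omega$ is assumed. Let $\cs$ be locally Lipschitz on $\overline\Omega$ and bounded between positive constants, and suppose $\cs-1$ satisfies \eqref{V}. Consider
\begin{equation}\label{wave}
(\partial_t^2-\cs^2\Delta)u=0\ \text{ in }\R\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_0\times L^2 .
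\end{equation}
Let $D$ be the square root of the Dirichlet realization of $-\cs^2\Delta$ on $L^2(\Omega,\cs^{-2}dx)$. Set
\[
\mathcal E_K(t)=\int_{K\cap\Omega}|\nabla u|^2+|\partial_tu|^2,\qquad \|(u_0,u_1)\|_\nu=\|(1+D)^\nu Du_0\|+\|(1+D)^\nu u_1\|.
\]

\begin{theorem}\label{t:wave}
Let $K$ be compact and $\nu>0$. The estimate
\begin{equation}\label{decay}
\Big(\frac1T\int_0^T\mathcal E_K(t)\,dt\Big)^{1/2}\le\frac{C}{(\log T)^{\nu}}\,\|(u_0,u_1)\|_\nu,\qquad T\ge2,
\end{equation}
holds, with $C$ independent of the data, in each of the following cases:
\begin{enumerate}
\item[(a)] the data are supported in $K$, and $\nu<(n-1)(1-2\alpha/\pi)$;
\item[(b)] the data are supported in $K$, and the obstacle is bounded;
\item[(c)] the data lie in the range of $\one_{[1,\infty)}(D)$.
\end{enumerate}
\end{theorem}

The right side of \eqref{decay} is the rate that Burq \cite{Bu1} found for compact scatterers. It cannot be improved even in time average, because some radial wave speeds trap frequency $k$ for a time $e^{ck}$ \cite{Ra}. Our statements differ in form from those for compact scatterers, and the next result shows that they must.

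\begin{theorem}\label{t:ex}
{\rm(i)} There is a smooth real $V$ supported in $\Gamma$ such that, for $h=1$, every ball $B$ and every $\gamma'>\gamma$,
\[
\limsup_{\eps\to0^+}\ \eps\, e^{|\log\eps|^{\gamma'}}\|\one_B(P-1\pm i\eps)^{-1}\one_B\|=\infty .
\]

{\rm(ii)} Every solid circular cylinder supports a smooth $V\le1/2$, bounded with all its derivatives, such that $1$ is an eigenvalue of $-\Delta+V$. Hence \eqref{wave} has a nonzero time-periodic solution for $\Omega=\R^n$ and $\cs=(1-V)^{-1/2}$.

{\rm(iii)} Let $\omega(t)>0$ decrease to zero, let $\cs=1$, and let $K=\{r\le1\}$. There are a smooth obstacle in $\Gamma\setminus K$ with connected complement, and smooth data supported in $K$, such that $\limsup_{t\to\infty}\mathcal E_K(t)/\omega(t)=\infty$.
\end{theorem}

By (i), the exponent $\gamma$ is optimal. The limiting absorption principle also fails, so the last terms in \eqref{ext} and \eqref{int} cannot be deleted. By (ii), a closed convex set with nonempty interior can hold an arbitrary scatterer if and only if it contains no line. By (iii), there is no universal decay rate without the time average.

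For scatterers that decay in every direction, the bound $e^{C/h}$ is due to Burq \cite{Bu1,Bu2}, and the exterior bound $C/h$ to Cardoso and Vodev \cite{CV}. Datchev \cite{Da} lowered the regularity of $V$ to Lipschitz. Our starting point is the paper of Galkowski and Shapiro \cite{GS}, who proved both bounds under the integrability condition on $m$ used here. They need only an upper bound on $\partial_rV$, and their estimates have no remainder, but their hypotheses are imposed in all directions. Logarithmic decay was extended to Lipschitz wave speeds by Shapiro \cite{Sh} and to stationary spacetimes by Moschidis \cite{Mo}; see also \cite{RT}.

For scatterers filling a cone, the closest result we know is qualitative. Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT} showed that the free Helmholtz equation has no nonzero $L^2$ solution outside $\Gamma$. Related uniqueness theorems appear in \cite{MS,Ve,ABFH}. Black and Malinovitch \cite{BM} described the scattering states of potentials with short range decay in cones. We know of no earlier decay rate, or bound like \eqref{proj}, for an unbounded scatterer with no prescribed structure.

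Theorem \ref{t:res}(ii) and Theorem \ref{t:wave} rest on Lemma \ref{l:rellich}, a quantitative form of the theorem of \cite{BFHT} with long range coefficients. Its proof has three steps. The main new ingredient, used in the first step, is a convex Morawetz weight that is exponentially small on $\Gamma$. It shows that a quasimode of frequency $k$ is $O(e^{-ckR})$ at distance $R$ behind the cone, and it gives \eqref{ext}. A Carleman phase with convex sublevel sets then replaces $c$ by an arbitrarily large constant. A second phase, of homogeneity $1-\gamma$, carries this smallness to a fixed ball. Convex multipliers go back to Morawetz \cite{Mor}, exponentially weighted commutators at infinity to Froese and Herbst \cite{FH}, and the condition we impose on the phases to H\"ormander \cite{Ho}.

We leave two points open. The potential built for Theorem \ref{t:ex}(i) is not shown to be bounded, so a better exponent may hold for bounded $V$. We also do not know whether the restriction on $\nu$ in case (a), which comes from very low frequencies, is necessary.

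\section{Notation and preliminary calculations}

We write $\|\cdot\|_U$ for the norm of $L^2(U)$, $B_R=\{r<R\}$, and $\psi''$ for the Hessian of a function $\psi$ on $\R^n$. Both problems reduce to
\begin{equation}\label{q}
L_k=k^{-2}\Delta+q,\quad k>0,\qquad\text{where }\ \tfrac12\le q\le2\ \text{ and }\ |\nabla q|\le r^{-1}m(r)\ \text{ in }G.
\end{equation}
Indeed, take $q=1-V/E$ and $k=\sqrt E/h$, or $q=\cs^{-2}$; then enlarge $R_0$ and multiply $m$ by a constant. Constants in Sections \ref{s:weights} and \ref{s:carleman} depend on $q$ only through \eqref{q}.

Put $|u|_k=|u|+k^{-1}|\nabla u|$. Since $q$ is real, it suffices to prove our a priori inequalities for real functions. Passing from $u(x)$ to $u(Rx)$ replaces $k$ by $kR$ and $q(x)$ by $q(Rx)$, and multiplies all $L^2$ norms by a common factor.

For a cutoff $\zeta$ we have the Caccioppoli identity
\begin{equation}\label{cacc}
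\int|\nabla(\zeta u)|^2=\int|\nabla\zeta|^2u^2-\zeta^2u\Delta u .
\end{equation}
If $u,L_ku\in L^2(G)$, then $u\in H^2$ on every subset at positive distance from $\partial G$. If $U\subset G$ contains the $\varrho$-neighborhood of $U'$, then \eqref{cacc} gives
\begin{equation}\label{ell}
\|\nabla u\|_{U'}\le C(k+\varrho^{-1})(\|u\|_U+\|L_ku\|_U).
\end{equation}
Let $A_\psi=2\nabla\psi\cdot\nabla+\Delta\psi$. For $Q$ Lipschitz and $\psi,\lambda$ smooth, integration by parts yields
\begin{gather}
-2\int(\Delta+Q)v\;A_\psi v=\int4\psi''(\nabla v,\nabla v)+(2\nabla\psi\cdot\nabla Q-\Delta^2\psi)v^2,\label{mor}\\
\int\lambda|\nabla v|^2=\int(\lambda Q+\tfrac12\Delta\lambda)v^2-\lambda v(\Delta+Q)v.\label{lag}
\end{gather}
These hold for compactly supported $v\in H^2$, and by density for all $v\in H^2$ when the coefficients that occur are bounded.

We need a scale-invariant form of the classical Carleman estimate.

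\begin{lemma}\label{l:carl}
Let $U\subset\R^n\setminus\{0\}$ be open. On $U$, let $Q$ be real and locally Lipschitz, let $\varphi,\lambda$ be real and smooth, and let $d>0$ be continuous. Put $\tau=|\nabla\varphi|$ and assume
\begin{gather}
|\varphi''|+|\lambda|+d+r^2|\Delta^2\varphi|+r^2|\Delta\lambda|\le C_0\tau/r,\label{c1}\\
\varphi''(\xi,\xi)\ge(\lambda+d)|\xi|^2\quad\text{for }\xi\perp\nabla\varphi,\label{c2}\\
\varphi''(\nabla\varphi,\nabla\varphi)+\lambda(\tau^2+Q)+\tfrac12\nabla\varphi\cdot\nabla Q\ge d\tau^2.\label{c3}
\end{gather}
There is $C_1=C_1(C_0,n)$ such that, if $r^2d\ge C_1$ on $U$, then
\[
\int d\tau^2e^{2\varphi}u^2\le\int e^{2\varphi}|(\Delta+Q)u|^2,\qquad u\in H^2_{\rm comp}(U).
\]
\end{lemma}

\begin{proof}
Put $v=e^\varphi u$ and $S=\Delta+\tau^2+Q$, so that $e^\varphi(\Delta+Q)u=Sv-A_\varphi v$. By \eqref{mor}, the squared norm of this function is
\[
\|Sv\|^2+\|A_\varphi v\|^2+\int4\varphi''(\nabla v,\nabla v)+\big(4\varphi''(\nabla\varphi,\nabla\varphi)+2\nabla\varphi\cdot\nabla Q-\Delta^2\varphi\big)v^2 .
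\]
Split $\nabla v$ into components along and orthogonal to $\nabla\varphi$. Using $d$ in \eqref{c2} to absorb the cross term, we get
\[
\varphi''(\nabla v,\nabla v)\ge\lambda|\nabla v|^2-\frac{C}{r^2d}(\nabla\varphi\cdot\nabla v)^2
\ge\lambda|\nabla v|^2-\frac C{C_1}\big((A_\varphi v)^2+\tau^2r^{-2}v^2\big).
\]
Next apply \eqref{lag} with $\tau^2+Q$ in place of $Q$, and use $4|\lambda vSv|\le(Sv)^2+4\lambda^2v^2$. For large $C_1$ we have $\tau r\ge C_1/C_0\ge1$, and the terms in $Sv$ and $A_\varphi v$ are absorbed. By \eqref{c1} and \eqref{c3}, what remains is at least $\int(4d-Cr^{-2})\tau^2v^2\ge\int d\tau^2v^2$.
\end{proof}

We use the following result of Alessandrini, Rondi, Rosset and Vessella \cite[Theorem 5.1]{ARRV}. Let $U$ be a bounded connected open set. Let $\mathcal L=\operatorname{div}(a\nabla)+b$, with $a$ real, symmetric, uniformly elliptic and Lipschitz, and with $b$ real and bounded. Given a ball $B\Subset U$ and a set $U'\Subset U$, there are $C$ and $\eta\in(0,1)$, depending only on these sets and the bounds on the coefficients, such that for $u\in H^1(U)$,
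\begin{equation}\label{arrv}
\|u\|_{U'}\le C(\|u\|_B+\|\mathcal Lu\|_U)^\eta(\|u\|_U+\|\mathcal Lu\|_U)^{1-\eta}.
\end{equation}
The familiar device of adding variables (compare \cite{LR}) makes the dependence on frequency explicit.

\begin{lemma}\label{l:local}
Let $\Omega$ be a connected open set with smooth, possibly empty, boundary. Let $q$ be real and locally Lipschitz on $\overline\Omega$, $B\Subset\Omega$ a ball, and $K$ compact. There are $C$ and $\eta\in(0,1)$ with the following property. If $k>0$, if $u\in H^1_{\rm loc}(\overline\Omega)$ vanishes on $\partial\Omega$, and if $F=(\Delta+k^2q)u$, then
\[
\|u\|_{H^1(K\cap\Omega)}\le Ce^{Ck}(\|u\|_B+\|F\|_\Omega)^\eta(\|u\|_\Omega+\|F\|_\Omega)^{1-\eta}.
\]
\end{lemma}

\begin{proof}
By \eqref{cacc}, it is enough to bound the $L^2$ norm on a larger compact set. We work in a bounded region, on which $|q|\le\ell-1$ for some constant $\ell$. There,
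\[
\big(\Delta_x+(q+\ell)\partial_y^2+\ell\partial_z^2\big)\big(e^{ky}\cos(kz)u\big)=e^{ky}\cos(kz)F .
\]
The operator on the left does not depend on $k$, and \eqref{arrv} applies to it. This proves the bound on compact subsets of $\Omega$.

Near a point of $\partial\Omega$, pass to boundary normal coordinates. Extend $u$ and $F$ oddly, and extend $q$ and the metric evenly. The extended coefficients are Lipschitz, so the same argument propagates smallness from an interior ball to a neighborhood of that point. Finitely many of these inequalities, composed with the interior one, give the claim.
\end{proof}

\section{Construction of the weight and phase functions}\label{s:weights}

Fix $s>1/2$ and $\sigma_0<0$. Since $\sum m(2^j)<\infty$, we can choose $a_j\ge c2^{-(2s-1)j}$ with $\sum_{j\ge0}a_j=1$ and $m(2^j)/a_j\to0$. Define
\[
\rho=1+\sum_{j\ge0}a_j\big((4^j+r^2)^{1/2}-2^j\big),\qquad w=\sum_{j\ge0}\frac{a_j4^j}{(4^j+r^2)^{3/2}},\qquad\sigma=\frac{x_1-5}{\rho}.
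\]
Then $a_0\jx\le\rho\le1+r$, and $\rho/r\to1$ at infinity. Termwise differentiation gives
\[
\rho''\ge wI,\qquad|\nabla^j\rho|\le C_j\jx^{1-j},\qquad|\nabla^j\sigma|\le C_j\jx^{-j},\qquad|\nabla w|+|\Delta w|\le Cw .
\]
We have $a_0\jx^{-3}\le w\le1$, and $w\ge ca_j/r$ for $2^j\le r\le2^{j+1}$. Therefore
\begin{equation}\label{w}
w\ge c\jx^{-2s},\qquad \epsilon_R:=\sup_{r\ge1}\frac{m(Rr)}{rw}\longrightarrow0\quad\text{as }R\to\infty .
\end{equation}

For $N\ge1$, let
\[
g(t)=N^{1/2}e^{-N(t-\sigma_0)^2},\qquad\Phi(t)=\int_{-\infty}^tg,\qquad\Psi(t)=\int_{-\infty}^t\Phi .
\]
Our weight is
\[
\psi=\rho\,\Psi(\sigma)=\int_\R(x_1-5-t\rho)_+\,g(t)\,dt .
\]
The integrand is convex in $x$ for $t\le0$, which is where $g$ concentrates. The size of $\nabla\psi$ is measured by
\begin{equation}\label{Theta}
\Theta(t):=\Psi(t)-t\Phi(t)=-\int_{-\infty}^tyg(y)\,dy=|\sigma_0|\Phi(t)+\frac{g(t)}{2N}>0 .
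\end{equation}
From now on $g,\Phi,\Theta$ and their derivatives are evaluated at $\sigma(x)$.

\begin{lemma}\label{l:weight}
There are $\delta\in(0,1)$ and $C$ for which the following holds. Let $R\ge C$, $N=\delta\kappa\ge1$ and $Q(x)=\kappa^2q(Rx)$. If $v\in H^2(\R^n)$ is supported in $G(\vartheta_2,1)$ for some $\vartheta_2<\pi-\alpha$, then
\[
\int\Theta w|v|_\kappa^2\le\frac C\kappa\int\Theta\,|(\Delta+Q)v|\,|v|_\kappa .
\]
\end{lemma}

\begin{proof}
From $\rho\nabla\sigma=e_1-\sigma\nabla\rho$ and $\Theta'=-\sigma g$ we obtain
\[
\nabla\psi=\Phi e_1+\Theta\nabla\rho,\qquad\psi''=\rho g\,\nabla\sigma\otimes\nabla\sigma+\Theta\rho''.
\]
Since $\sigma$ is bounded, \eqref{Theta} implies
\[
\Phi\le C\Theta,\qquad g\le2N\Theta,\qquad|g'|\le CN^2\Theta,\qquad|g''-(g')^2/g|=2Ng\le4N^2\Theta .
\]
Hence $|\nabla\psi|\le C\Theta$, $|\Delta\psi|\le CN\Theta$ and $|\Delta(\Theta w)|\le CN^2\Theta w$. Put $Z=\rho|\nabla\sigma|^4(g')^2/g$. Since $\jx^{-3}\le Cw$, the same bounds give
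\[
\Delta^2\psi=Z+O(N^2\Theta w),\qquad\operatorname{div}\big(\rho g'|\nabla\sigma|^2\nabla\sigma\big)=Z+O(N^2\Theta w).
\]
The term $Z$ is too large to treat as an error, but the rank one part of $\psi''$ cancels it. Indeed, expanding a square and integrating the cross term by parts,
\[
0\le\int\rho g\Big(2\nabla\sigma\cdot\nabla v+|\nabla\sigma|^2\frac{g'}gv\Big)^2=\int4\rho g(\nabla\sigma\cdot\nabla v)^2-\big(Z+O(N^2\Theta w)\big)v^2 .
\]

Let $I=\int\Theta w|\nabla v|^2$, $J=\int\Theta wv^2$ and $X=\kappa\int\Theta|(\Delta+Q)v||v|_\kappa$. On the support of $v$ we have $|\nabla Q|\le\epsilon_R\kappa^2w$ and $|A_\psi v|\le C\kappa\Theta|v|_\kappa$. So \eqref{mor} and the last display give
\[
4I\le CX+C(\delta^2+\epsilon_R)\kappa^2J .
\]
Identity \eqref{lag} with $\lambda=\Theta w$ gives
\[
\tfrac12\kappa^2J\le I+C\delta^2\kappa^2J+X .
\]
The constants here do not depend on $\delta$ or $R$. For $\delta$ small and $R$ large, we conclude that $I+\kappa^2J\le CX$.
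\end{proof}

The phases will be built from
\[
\phi_b=r^b\cos b\theta=\real(x_1+i|x'|)^b,\qquad\tfrac12<b<1,\quad x=(x_1,x').
\]
This function is smooth where $r>0$ and $\theta<\pi$, and $|\nabla\phi_b|=br^{b-1}$. It is positive exactly when $\theta<\pi/(2b)$. Write $\operatorname{tr}_2\phi$ for the minimum of $\phi''(\xi,\xi)+\phi''(e,e)$ over orthonormal pairs $\xi,e$. This is the sum of the two smallest eigenvalues of $\phi''$, and it is superadditive in $\phi$.

\begin{lemma}\label{l:phase}
Let $e=\nabla\phi_b/|\nabla\phi_b|$ and $\lambda_b=b(1-b)r^{-2}\phi_b$. Where $\theta<\pi$,
\[
\phi_b''(e,e)=-\lambda_b,\qquad\phi_b''(\xi,\xi)\ge\lambda_b|\xi|^2\ \text{ for }\xi\perp e,\qquad\operatorname{tr}_2\phi_b=0 .
\]
Also $\operatorname{tr}_2(r^a)=a^2r^{a-2}$ for $0<a\le1$.
\end{lemma}

\begin{proof}
By continuity we may assume $x'\ne0$. The Hessian preserves the plane spanned by $e_1$ and $x$, and this plane contains $e$. In it, $\phi_b=\real F$ with $F=z^b$. So the Hessian there has eigenvalues $\pm b(1-b)r^{b-2}$, and
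\[
\phi_b''(e,e)=\real\big(F''\overline{F'}^{\,2}\big)/|F'|^2=-\lambda_b .
\]
On the unit vector of the plane orthogonal to $e$, its value is therefore $\lambda_b$. On the orthogonal complement of the plane, the Hessian is the scalar
\[
|x'|^{-1}\partial_{|x'|}\phi_b=br^{b-2}\frac{\sin((1-b)\theta)}{\sin\theta}\ge b(1-b)r^{b-2},
\]
by concavity of the sine on $[0,\pi]$. This proves the assertions about $\phi_b$. Finally, the Hessian of $r^a$ has the simple eigenvalue $a(a-1)r^{a-2}$, and its other eigenvalues equal $ar^{a-2}$.
\end{proof}

\section{Morawetz and Carleman estimates}\label{s:carleman}

In this section $u\in L^2(G)$ and $f=L_ku\in L^2(G)$. No boundary condition is imposed.

\begin{lemma}\label{l:far}
Let $s>1/2$ and $\pi/2<\vartheta<\pi-\alpha$. There are $c,C>0$ such that, if $M\ge C$ and $kM\ge C$, then
\begin{equation}\label{far}
\int_{G(\vartheta,M)}(M/r)^{2s}|u|_k^2\le CkM\int_{G'}|f||u|_k+Ce^{-ckM}\int_{G'}|u|_k^2 .
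\end{equation}
Here $G'\subset G$ is a set on which $\||u|_k\|_{G'}\le C(\|u\|_G+\|f\|_G)$.
\end{lemma}

\begin{proof}
Choose $\vartheta<\vartheta_1<\vartheta_2<\pi-\alpha$ and $\sigma_0\in(\cos\vartheta_1,\cos\vartheta)$. Because $\rho\le1+r$, we have $\sigma\le\cos\vartheta_1$ outside $G(\vartheta_1,2)$. Because $\rho/r\to1$, we have $\sigma\ge\sigma_0$ on $G(\vartheta,r_1)$ for some $r_1\ge2$. Hence, by \eqref{Theta},
\[
\Theta\le C\ \text{ everywhere},\qquad\Theta\le Ce^{-cN}\ \text{ outside }G(\vartheta_1,2),\qquad\Theta\ge c\ \text{ on }G(\vartheta,r_1).
\]

Let $\zeta$ be a smooth function with bounded derivatives, supported in $G(\vartheta_2,1)$ and equal to $1$ on $G(\vartheta_1,2)$. Put $R=M/r_1$, $\kappa=kR$ and $\tilde u(x)=u(Rx)$. Apply Lemma \ref{l:weight} to $v=\zeta\tilde u$, for which
\[
(\Delta+Q)v=\kappa^2\zeta f(Rx)+[\Delta,\zeta]\tilde u .
\]
The commutator is $O(\kappa|\tilde u|_\kappa)$ and vanishes on $G(\vartheta_1,2)$. Using \eqref{w} and undoing the dilation, we get \eqref{far} with $G'=G(\vartheta_2,R)$. This set is at distance at least $cR$ from $\partial G$, so the last assertion follows from \eqref{ell}.
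\end{proof}

Fix smooth cutoffs on $\R$ with values in $[0,1]$. Let $\zeta_1$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Let $\zeta_2$ equal $1$ on $(-\infty,2]$ and vanish on $[3,\infty)$.

\begin{lemma}\label{l:boost}
Let $\pi/2<\vartheta<\pi-\alpha$ and $A>0$. There is $C_A\ge A$ such that, if $R\ge C_A$, $kR\ge C_A$, $\|u\|_G\le1$ and $\|f\|_G\le e^{-C_AkR}$, then
\[
\|u\|_{G(\vartheta,R)\cap B_{4R}}\le e^{-AkR}.
\]
\end{lemma}

\begin{proof}
Choose $b$ and $\vartheta'$ with $\vartheta<\pi/(2b)<\vartheta'<\pi-\alpha$. By Lemma \ref{l:far}, there is $c_1\in(0,1)$ such that, for $M$ and $kM$ large,
\begin{equation}\label{small}
\|f\|_G\le e^{-kM}\quad\Longrightarrow\quad\|u\|_{G(\vartheta',M)\cap B_{4M}}\le e^{-c_1kM}.
\end{equation}
Put $c_0=\frac13\cos b\vartheta>0$. Since $b<1$, we can fix $S\ge2$ so large that $t=c_1S^{1-b}/3$ satisfies $c_0t\ge A+1$. Constants below may depend on $S$. We require $C_A\ge S$, so that \eqref{small} applies with $M=SR$.

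Dilate by $R$, keeping $L^2$ norms unchanged, and set $\kappa=kR$ and $Q=\kappa^2q(Rx)$. Take
\[
U=\{\phi_b>c_0/2,\ r<4S\},\qquad\varphi=t\kappa\phi_b,\qquad\lambda=(1-\delta)t\kappa\lambda_b,\qquad d=\delta t\kappa\lambda_b,
\]
where $0<\delta<1/2$ will be small. For large $R$ we have $R\overline U\subset G$. On $U$, the quantities $r$, $\lambda_b$ and $\tau/\kappa$ are bounded above and below, so \eqref{c1} holds. Lemma \ref{l:phase} gives \eqref{c2}. It also shows that the left side of \eqref{c3} is
\[
-d\tau^2+\lambda Q+\tfrac12\nabla\varphi\cdot\nabla Q .
\]
Here $\lambda Q\ge c\kappa^3$ and $d\tau^2\le C\delta\kappa^3$, while $\kappa^{-3}|\nabla\varphi\cdot\nabla Q|\to0$ uniformly as $R\to\infty$. Thus \eqref{c3} holds for $\delta$ small and $R$ large. Lastly, $r^2d\ge C_1$ and $d\tau^2\ge1$ for large $\kappa$.

Apply Lemma \ref{l:carl} to $\zeta_1(\phi_b/c_0)\zeta_2(r/S)u$. On its support $\varphi\le c_1\kappa S$, so the term containing $f$ has weighted norm at most $\kappa^2$. By \eqref{ell} and \eqref{small}, the terms in which $\zeta_2$ is differentiated contribute at most $C\kappa$. The other commutator terms are supported where $\phi_b\le2c_0$, and contribute at most $C\kappa e^{2c_0t\kappa}$.

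On $G(\vartheta,1)\cap B_4$ the cutoff equals $1$ and $\phi_b\ge3c_0$. The norm of $u$ there is thus at most $C\kappa^2e^{-c_0t\kappa}$, which is less than $e^{-A\kappa}$ for large $\kappa$.
\end{proof}

\begin{lemma}\label{l:rellich}
There are a ball $B_*\Subset G$ and a constant $C$ such that, for all $k>0$ and
\begin{equation}\label{mu}
\mu\ge C\big(k+\log^2(2+k^{-1})\big),
\end{equation}
we have
\begin{equation}\label{rellich}
\|u\|_{B_*}\le e^{-\mu}\|u\|_G+\exp\big(Ck(\mu/k)^{1/\gamma}\big)\|L_ku\|_G .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=1-\gamma=\pi/(2\pi-2\alpha)$, so that $\phi_\beta=0$ on $\partial\Gamma$. Fix $\pi/2<\vartheta_1<\vartheta<\pi-\alpha$ and put $\Lambda=2/|\cos\vartheta_1|$. For a constant $A\ge1$ chosen below, define $R$ by
\[
\mu R^{\beta-1}=Ak,\qquad\text{that is,}\qquad R=(\mu/Ak)^{1/\gamma}.
\]
Once $A$ is fixed, enlarging the constant in \eqref{mu} makes $R$, $kR=\mu R^\beta/A$ and $\mu/\log^2R$ as large as we wish. On $U=G\cap B_{4R}$, take
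\[
\varphi=\mu\phi,\qquad\phi=\phi_\beta+R^{\beta-1}(\Lambda x_1+r)+r^a,\qquad a=1/\log R .
\]

We first check the hypotheses of Lemma \ref{l:carl}, with $Q=k^2q$. For large $R$ we have on $U$
\[
1\le r^a\le3,\qquad|\nabla^j\phi|\le C_jr^{\beta-j}\ \ (j\ge0),\qquad\partial_1\phi\ge\beta r^{\beta-1}\sin\alpha-3ar^{-1}\ge cr^{\beta-1}.
\]
The lower bound uses $\partial_1\phi_\beta=\beta r^{\beta-1}\cos((1-\beta)\theta)$ and $(1-\beta)\theta\le\pi/2-\alpha$. So $\tau$ is comparable to $\mu r^{\beta-1}$. With $e=\nabla\varphi/\tau$, set
\[
d=\frac\mu3\big(R^{\beta-1}r^{-1}+a^2r^{-2}\big),\qquad\lambda=2d-\varphi''(e,e).
\]
Then \eqref{c1} holds with $C_0$ independent of $A$, $R$ and $\mu$. Lemma \ref{l:phase} gives $\operatorname{tr}_2\varphi\ge3d$, which implies \eqref{c2}. The left side of \eqref{c3} is at least $2d\tau^2-Ck^2\tau/r$. Since $rd\ge Ak/3$ and $\tau\ge cAk$, we can fix $A$ so that \eqref{c3} holds. Finally, $r^2d\ge\mu/(3\log^2R)\ge C_1$.

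Next we choose the cutoff. If $\theta\ge\vartheta_1$, then $\Lambda x_1+r\le-r$. In $\overline U$ it follows that $\phi\le3$ on $\partial\Gamma$ and on $\{r\ge R,\ \theta\ge\vartheta_1\}$. On $r=R_0$ we have $\phi\le C_2:=(\Lambda+2)R_0+3$. Let
\[
\zeta=\zeta_1(\phi-C_2)\,\zeta_2(r/R).
\]
Since $\phi$ has uniformly bounded derivatives, so does $\zeta$, and the support of $\zeta$ is at distance at least $c$ from $\partial G$. The part of this support in $r\ge R$ lies in $\theta<\vartheta_1$. Fix a ball $B_*\Subset G\cap\{x_1>0\}$ on which $\phi_\beta\ge C_2+4$. For large $R$ we have $\phi\ge C_2+4$, $\zeta=1$ and $d\tau^2\ge c$ on $B_*$.

On $U$ we have $\varphi\le C\mu R^\beta=A'kR$, where $A'=CA$. Suppose that $\|u\|_G\le1$ and $\|f\|_G\le e^{-C_{A'}kR}$, and apply Lemma \ref{l:carl} to $\zeta u$. The term containing $f$ has weighted norm at most $k^2$. By \eqref{ell} and Lemma \ref{l:boost}, the terms in which $\zeta_2$ is differentiated contribute at most $C(1+k)$. The remaining terms contribute at most $C(1+k)e^{(C_2+2)\mu}$. Therefore
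\[
\|u\|_{B_*}\le C(1+k^2)e^{-2\mu}\le e^{-\mu}.
\]
For general $u$, divide by $\|u\|_G+e^{C_{A'}kR}\|f\|_G$ to obtain \eqref{rellich}.
\end{proof}

\section{Resolvent estimates}

We first move from $B_*$ to an arbitrary compact set $K$. Let $\Omega\supset G$, $q$ and $u$ be as in Lemma \ref{l:local}, and assume \eqref{q} and \eqref{mu}. Suppose $\|u\|_\Omega\le1$ and $\|L_ku\|_\Omega\le\exp(-C'k(\mu/k)^{1/\gamma})$ with $C'$ large. Lemma \ref{l:rellich} gives $\|u\|_{B_*}+k^2\|L_ku\|_\Omega\le3e^{-\mu}$. Lemma \ref{l:local} then gives
\[
\|u\|_{H^1(K\cap\Omega)}\le Ce^{Ck-\eta\mu}\le e^{-\eta\mu/2},
\]
provided the constant in \eqref{mu} is large. Replacing $\mu$ by $2\mu/\eta$ and using homogeneity, we arrive at
\begin{equation}\label{main}
\|u\|_{H^1(K\cap\Omega)}\le e^{-\mu}\|u\|_\Omega+\exp\big(Ck(\mu/k)^{1/\gamma}\big)\|L_ku\|_\Omega .
\end{equation}
The constants in \eqref{mu} and \eqref{main} now depend also on $K$, $\Omega$ and $q$.

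\begin{proof}[Proof of Theorem \ref{t:res}]
Let $u=(P-E\pm i\eps)^{-1}g$ with $\|g\|\le1$. The spectral theorem gives $\eps\|u\|\le1$ and $\|(P-E)u\|\le1$. Moreover
\[
L_ku=-E^{-1}(P-E)u=-E^{-1}(g\mp i\eps u).
\]
Part (ii) follows from \eqref{main}, with $\Omega=\R^n$ and $\mu$ a large constant multiple of $t/h$.

For part (i), suppose that $g$ is supported in $G(\vartheta,M)$ and $\|r^sg\|\le1$. Put $X=\|r^{-s}|u|_k\|_{G(\vartheta,M)}$. By self-adjointness, $\eps\|u\|^2=|\imag\langle g,u\rangle|\le X$. Dividing \eqref{far} by $M^{2s}$, we find
\begin{align*}
X^2&\le Ch^{-1}\big(X+\eps\|u\|(\|u\|+1)\big)+Ce^{-cM/h}(\|u\|+1)^2\\
&\le Ch^{-1}(X+1)+C\eps^{-1}e^{-cM/h}X .
\end{align*}
This implies \eqref{ext}.
\end{proof}

\section{Local energy decay}

\begin{proof}[Proof of Theorem \ref{t:wave}]
We may assume that the data are real and, by conservation of energy, that $T$ is large. Put $v=Du_0+iu_1$, so that $e^{-itD}v=Du+i\partial_tu$. The map $\nabla D^{-1}$ extends to an isometry. Hence $Yv=(\nabla D^{-1}v,v)|_{K\cap\Omega}$ defines a bounded operator into $L^2$, and
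\[
\mathcal E_K(t)\le\|Ye^{-itD}v\|^2 .
\]
Write $\ell=\log T$ and $k_+=\delta\ell$, with $\delta$ small. Let $k_-=\ell^{-\nu/(n-1)}$ in cases (a) and (b), and $k_-=1$ in case (c). We split $v$ into three spectral pieces.

\smallskip\noindent\textbf{Frequencies above $k_+$.}
This piece has norm at most $(\delta\ell)^{-\nu}\|D^\nu v\|$, as required.

\smallskip\noindent\textbf{Frequencies below $k_-$.}
In case (c) this piece vanishes. For the other cases, extension by zero gives the Nash inequality on $H^1_0(\Omega)$. Therefore $\|e^{-tD^2}\|_{L^2\to L^\infty}\le Ct^{-n/4}$ \cite[Theorem 2.4.6]{Dav}, and so
\[
\|\one_{K'}\one_{[0,k]}(D)\|\le Ck^{n/2}
\]
for each compact $K'$. Let $\Pi_k=\one_{[k/2,k)}(D)$ with $k\le1$. By \eqref{cacc}, $\|Y\Pi_k\|\le Ck^{n/2-1}$. Since the data are supported in $K$, duality and the Poincar\'e inequality give $\|\Pi_kv\|\le Ck^{n/2}\|(u_0,u_1)\|_0$. As $D$ is injective, summing over $k=2^{-j}k_-$ bounds the contribution of this piece by $Ck_-^{n-1}\|(u_0,u_1)\|_0$, and $k_-^{n-1}=\ell^{-\nu}$.

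\smallskip\noindent\textbf{Frequencies in $[k_-,k_+]$.}
We claim that
\begin{equation}\label{window}
\|Y\one_{[k,k+1/T]}(D)\|\le\ell^{-\nu},\qquad k_-\le k\le k_+ .
\end{equation}
Any $y$ in the range of this projection satisfies $\|L_ky\|\le C(kT)^{-1}\|y\|$, because $L_k=\cs^{-2}(1-k^{-2}D^2)$. Apply \eqref{main} to $y$ and $D^{-1}y$, with $\mu=Ck+(\log\ell)^3$. This choice satisfies \eqref{mu} for large $T$. The exponent in \eqref{main} is at most
\[
C\big(k+(\log\ell)^{3/\gamma}k^{1-1/\gamma}\big).
\]
In cases (a) and (c), this is at most $\ell/2$ for $\delta$ small and $T$ large. In case (a) we use here that $1/\gamma-1=(1-2\alpha/\pi)^{-1}$. The left side of \eqref{window} is then at most $Ck_-^{-2}(e^{-(\log\ell)^3}+T^{-1/2})\le\ell^{-\nu}$.

In case (b) the same argument applies for $k\ge k_0$, where $k_0>0$ is any fixed number. It applies also for $k\le k_0$ if we show that \eqref{main} then holds with exponent $C\mu^{1/\gamma}$, for all $\mu\ge C$. To see this, fix $k_1>0$ with $k_1^2\sup q\le1$, and dilate by $k_1/k$. For small $k_0$, the obstacle and $K$ now lie in $B_{1/4}$. The frequency is $k_1$, and \eqref{q} still holds because $m$ is monotone.

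Suppose the dilated function has norm at most $1$, and its image under $L_{k_1}$ has norm at most $\exp(-C\mu^{1/\gamma})$. By Lemma \ref{l:rellich}, its norm on $B_*$ is $O(e^{-\mu})$. By \eqref{arrv}, which needs only a bounded zeroth order coefficient, its norm on $B_1\setminus B_{1/2}$ is $O(e^{-\eta\mu})$. The first Dirichlet eigenvalue of $B_1$ exceeds $1$, so \eqref{cacc} gives the same bound for its $H^1$ norm on $B_{1/2}$. Undoing the dilation only improves the gradient bound. Replacing $\mu$ by $2\mu/\eta$ gives the required form of \eqref{main}, and \eqref{window} is proved.

Finally, let $v$ be spectrally supported in $[k_-,k_+]$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\hat\chi$ supported in $[-\frac12,\frac12]$. By Plancherel's theorem and \eqref{window},
\begin{align*}
\int|\chi(t/T)|^2\|Ye^{-itD}v\|^2dt&=\frac{T^2}{2\pi}\int\|Y\hat\chi(T(\lambda+D))v\|^2d\lambda\\
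&\le\frac{T^2\ell^{-2\nu}}{2\pi}\int\|\hat\chi(T(\lambda+D))v\|^2d\lambda=CT\ell^{-2\nu}\|v\|^2 .
\end{align*}
Adding the three pieces proves \eqref{decay}.
\end{proof}

\appendix
\section{Sharpness of the results}

Put $\Gamma_\ell=\Gamma-\ell e_1$. The first example comes from the duality argument usual in Runge approximation.

\begin{lemma}\label{l:dual}
Let $\ell\ge4$ and $\gamma<\gamma'<1$. Let $H=-\Delta+W-1$, where $W\in C_0^\infty(B_{\ell/2};\R)$ vanishes on $B_1$. For all large $L$, there is a real $u\in C_0^\infty(\R^n)$ such that
\[
\|u\|_{B_1}>\exp(-L^{\gamma'})\|u\|+e^L\|Hu\|_{\R^n\setminus\Gamma_\ell}.
\]
\end{lemma}

\begin{proof}
Suppose this fails along a sequence $L\to\infty$. Fix $0\le f\in C_0^\infty(B_{1/4})$ with $\|f\|=1$. The Hahn--Banach theorem provides real $a,b\in L^2$ with
\[
f=a+Hb,\qquad\|a\|\le\exp(-L^{\gamma'}),\qquad\|b\|\le e^L,\qquad b=0\ \text{ on }\Gamma_\ell .
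\]
Put $Z=1+\|b\|_{B_{\ell/2}}$. Let $\mathcal G$ be a real fundamental solution of $-\Delta-1$ that is bounded near infinity. For a suitable $C$, the function
\[
y=(CL^nZ)^{-1}\big(b-\mathcal G*(f-Wb-\one_{B_L}a)\big)
\]
solves $(\Delta+1)y=0$ in $B_L$, with $\|y\|_{B_L}\le2e^L$ and $\|y\|_{\Gamma_\ell\cap B_L}\le1$.

We continue $y$ holomorphically in $x_1$. Suppose $B(x,\varrho)\subset B_L$ and $\varrho\ge1$. Expand the harmonic function $ye^{x_{n+1}}$ in homogeneous harmonic polynomials about $(x,0)$. This shows that $z\mapsto y(x+ze_1)$ extends to $|z|<\varrho$, and that
\begin{equation}\label{hol}
|y(x+ze_1)|\le C_\lambda e^{\varrho}\|y\|_{B(x,\varrho)},\qquad|z|\le\lambda\varrho,\quad\lambda<1 .
\end{equation}

Choose $0<\alpha'<\alpha$ and $\beta'$ with $1-\gamma'<\beta'<\pi/(2\pi-2\alpha')$. Fix $\tau_0$ so large that, for all $x\in B_{3\ell}$, the unit ball about $x_0=x-\tau_0e_1$ lies in $\Gamma_\ell$. Then
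\[
B(x_0-\tau e_1,1+\tau\sin\alpha)\subset\Gamma_\ell,\qquad\tau\ge0 .
\]
Consider $F(z)=y(x_0+ze_1)$ on the sector $|\arg z|\le\pi-\alpha'$, $|z|\le\frac14L\cos\alpha'$. On its arc, \eqref{hol} with $\varrho=L/2$ gives $\log|F|\le CL$. A point $z$ of either straight side is at distance $\tau\sin\alpha'$ from $-\tau$, where $\tau=|z|/\cos\alpha'$. So there \eqref{hol} gives $\log|F|\le C+C|z|$. On the whole boundary, therefore,
\[
\log|F(z)|\le C+CL^{1-\beta'}\real z^{\beta'}.
\]
By the maximum principle this also holds at $z=\tau_0$. Hence $\|b\|_{B_{3\ell}}\le Z\exp(CL^{1-\beta'})$.

On $B_{3\ell}\setminus\overline{B_{1/4}}$ we have $Hb=-a$, and $b$ vanishes on a ball in this set. Since $\gamma'>1-\beta'$, \eqref{arrv} gives $\|b\|_{B_{\ell/2}\setminus B_{1/2}}=o(1)Z$. Take $\zeta\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. The first Dirichlet eigenvalue of $B_1$ exceeds $1$, so \eqref{cacc} yields $\|\zeta b\|\le C+o(1)Z$. Thus $Z$ is bounded, and $b\to0$ in $L^2(B_1\setminus B_{1/2})$. But then
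\[
0<\int f\cos x_1=\int a\zeta\cos x_1-\int b\,[\Delta,\zeta]\cos x_1\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}(i)]
Let $\gamma_j\in(\gamma,1)$ decrease to $\gamma$. We choose $V_j,u_j\in C_0^\infty$ inductively. Take $\ell\ge4j$ so large that $B_{\ell/2}$ contains the supports of all earlier $V_i$ and $u_i$. Apply Lemma \ref{l:dual} with $W=\sum_{i<j}V_i$, $\gamma'=\gamma_j$ and some $L_j\ge j$. After normalizing, we have $u_j$ with
\[
\|u_j\|=1,\qquad\|u_j\|_{B_1}>\exp(-L_j^{\gamma_j}),\qquad\|Hu_j\|_{\R^n\setminus\Gamma_\ell}<\eps_j:=e^{-L_j}.
\]
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\Gamma_\ell$, and supported in $\Gamma_{\ell-1}$. Put
\[
V_j=-\frac{\zeta u_jHu_j}{u_j^2+\delta}.
\]
Since $Hu_j=0$ almost everywhere on $\{u_j=0\}$, we have $(H+V_j)u_j\to(1-\zeta)Hu_j$ in $L^2$ as $\delta\to0^+$. Fix $\delta$ so that $\|(H+V_j)u_j\|\le\eps_j$.

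The sum $V=\sum V_j$ is locally finite and supported in $\Gamma$. Later terms vanish on the support of $u_j$, so $\|(P-1)u_j\|\le\eps_j$. By Lemma \ref{l:local}, $\|u_j\|_B\ge\exp(-C_BL_j^{\gamma_j})$ for each ball $B$ and large $j$. With $\mathcal R=(P-1\pm i\eps_j)^{-1}$ we have $\|u_j\|_B\le2\eps_j\|\one_B\mathcal R\|$, and therefore
\[
\eps_j\|\one_B\mathcal R\one_B\|\ge\eps_j\|\one_B(\imag\mathcal R)\one_B\|=\eps_j^2\|\one_B\mathcal R\|^2\ge\tfrac14\exp(-2C_BL_j^{\gamma_j}).\qedhere
\]
\end{proof}

In the second example we choose the eigenfunction first, in the manner of von Neumann and Wigner, and correct it on its nodal set. A correction with the same purpose is used in \cite{KX}.

\begin{proof}[Proof of Theorem \ref{t:ex}(ii)]
Let the cylinder be $\{|x'|\le\varrho\}$. Take a nonzero $\chi\ge0$ in $C_0^\infty(\{|x'|<\varrho\})$, and for $\xi>1$ put $g_\xi=(-\Delta_{x'}+\xi^2-1)^{-1}\chi>0$. The function
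\[
a_0(t)=\frac{\sin^2t}{t^2}+\frac{\cos^2t}{(t+\pi/2)^2}
\]
is comparable to $\langle t\rangle^{-2}$, its derivatives are $O(\langle t\rangle^{-2})$, and its Fourier transform is supported in $[-2,2]$. For small $\delta>0$, set $a(x_1)=a_0(\delta x_1)$ and
\[
U=\frac1{2\pi}\real\int e^{i(2+\xi)x_1}\hat a(\xi)g_{2+\xi}(x')\,d\xi\in H^2(\R^n).
\]
Then $(-\Delta-1)U=a\chi\cos2x_1$. Writing $g_{2+\xi}=g_2+\xi\tilde g(\xi,x')$, and cutting off $\tilde g$ near $\xi=0$, we obtain
\[
U=ag_2\cos2x_1+\delta U_1 .
\]
Here $U_1$ is the real part of $e^{2ix_1}$ times the convolution in $x_1$ of $a_0'(\delta x_1)$ with a Schwartz function. On the cylinder, $U_1$ and all its derivatives are therefore $O(a)$, uniformly in $\delta$. In particular, $U^2+|\nabla U|^2\ge ca^2$ there when $\delta$ is small.

With $V_0=-\chi/g_2\le0$ we have $(-\Delta-1+V_0)U=\delta V_0U_1$. Define
\[
J=\frac{\delta V_0U_1}{2(U^2+|\nabla U|^2)},\qquad u=U+JU^2,
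\]
with $J=0$ outside the cylinder. The function $J$ and its derivatives are $O(\delta/a)$. Hence
\[
(-\Delta-1+V_0)u=\delta V_0U_1-2J|\nabla U|^2+O(\delta)U=2JU^2+O(\delta)U=O(\delta)U .
\]
Here $O(\delta)$ denotes a smooth function supported in the cylinder, all of whose derivatives have that size. Since $u=(1+O(\delta))U$, it is an eigenfunction with eigenvalue $1$ for a potential $V=V_0+O(\delta)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}(iii)]
The obstacle will consist of concave mirrors. For large $T$, let $\mathcal M_T\subset\Gamma\cap\{T\le r\le T+1\}$ be a thickened spherical cap with rounded edge. We require that its boundary be smooth and contain $\{r=T,\ \theta\ge\pi-\alpha/2\}$. Let $\mathcal X$ be the Fr\'echet space of smooth data supported in $K$.

Suppose $j-1$ mirrors have been placed. Let $\mathcal U(t)$ be the unitary wave group on the energy space of their complement, and $\mathcal U_T(t)$ the group after $\mathcal M_T$ is added. The vectors $\mathcal U(t)f$, with $t\in\R$ and $f\in\mathcal X$, span a dense subspace. Indeed, a solution orthogonal to all of them has $\partial_tu=0$ on $\R\times B_1$, and hence everywhere by Holmgren's theorem. It is then harmonic, and so it is zero in the energy space.

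Take a nonzero $F\in C_0^\infty(-1,1)$ and a nonzero smooth function $b$ on the sphere, supported in $\theta>\pi-\alpha/2$. For $1\ll t_0\ll T$ and $t_0\le t\le2T-t_0$, put
\[
z=r^{-(n-1)/2}\,b(x/r)\big(F(t-r)-F(t+r-2T)\big)\one_{r<T}.
\]
This function is smooth on the closure of the new domain and vanishes on its boundary. It satisfies
\[
\|(\partial_t^2-\Delta)z(t)\|\le C\min(t,2T-t)^{-2}.
\]
Its Cauchy data $z_+$ at $t_0$ and $z_-$ at $2T-t_0$ do not depend on $T$, and their norms stay bounded below as $t_0\to\infty$. By Duhamel's formula, we can fix $t_0$ so that
\[
\|\mathcal U_T(2T-2t_0)z_+-z_-\|\le\tfrac14\|z_-\|\qquad\text{for all large }T.
\]
Approximate $z_\pm$ closely by finite sums $\sum_i\mathcal U(t_i^\pm)f_i^\pm$ with $f_i^\pm\in\mathcal X$. For large $T$, finite speed of propagation lets us replace $\mathcal U$ by $\mathcal U_T$ in these sums. Thus
\[
\Big|\sum_{i,l}\big\langle\mathcal U_T(2T-2t_0+t_i^+-t_l^-)f_i^+,f_l^-\big\rangle\Big|\ge\tfrac12\|z_-\|^2 .
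\]
Consequently there is $c_j>0$, independent of $T$, with the following property. For each large $T$, some $f_j\in\mathcal X$ with $\|f_j\|_{C^j}\le1/j$ has $\mathcal E_K(t_j)\ge c_j$ at a time $t_j\in[T,3T]$. Place the $j$th mirror at a value of $T$ with $c_j\ge j\omega(T)$. Place all later mirrors beyond $r=3T+2$, so that they do not affect this solution up to time $3T$.

For the resulting obstacle, $f_j\to0$ in $\mathcal X$. Hence the continuous seminorms $f\mapsto(\mathcal E_K(t_j)/\omega(t_j))^{1/2}$ are not equicontinuous. By the Banach--Steinhaus theorem, they are unbounded at some $f\in\mathcal X$.
\end{proof}

\end{document}
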